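\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Kotani's continuity theorem]{A short proof of Kotani's continuity theorem for Krein's strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotani's criterion for the continuity of Krein's correspondence, for spectral functions of polynomial growth, is deduced from two pointwise inequalities between a string and its spectral measure.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal E$ be the set of non-decreasing right continuous functions $m:\mathbf R\to[0,\infty]$, not identically zero, for which
\[
M(x)=\int_{-\infty}^{x}m(y)\,dy
\]
is finite at some point. These are the strings of entrance type. For such a string the operator $-d^{2}/dm\,dx$ has a spectral measure $\sigma$ on $[0,\infty)$, and we write
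\[
\sigma(\xi)=\sigma([0,\xi]),\qquad p(t)=\int_{[0,\infty)}e^{-t\xi}\,d\sigma(\xi)\le\infty .
\]
For strings vanishing on $(-\infty,0)$, Krein \cite{Kr} solved the inverse problem, Kac \cite{Kac} related the growth of $\sigma$ to the behavior of $m$ at the left end, and Kasahara \cite{Ka} proved that the correspondence is continuous. Kotani extended the uniqueness to all of $\mathcal E$ in \cite{K1,K2}, and the continuity to strings with $\int_{-\infty}x^{2}dm<\infty$ in \cite{K3}. In \cite[Theorem 4]{K} he reached arbitrary polynomial growth. For a scale function $\phi$, such as $t^{\alpha}$ with $\alpha\ge1$, he showed that normalized strings converge with $\int\phi(M_n)\,dx$ uniformly small near $-\infty$ exactly when their spectral measures converge with $\int p_n\phi\,dt$ uniformly small near $0$. His proof, the only one we know, factorizes the fundamental solution as an entire function and reads its inverse square as the Laplace transform of a random series. The laws of these series are tied to $p$, and are then estimated by an exponential change of measure, convexity and a trace formula.

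In this article all those steps are replaced by the inequalities
\begin{equation}\label{main}
\frac14\,\sigma\Bigl(\frac1{2M(x)}\Bigr)\le\frac1{m(x)}\le 4\,p\bigl(M(x)\bigr)
\qquad(0<M(x)<\infty),
\end{equation}
which come from inserting explicit test functions in Parseval's identity. Since $dx=dM/m$, integrating \eqref{main} against $\phi(M)\,dM$ compares Kotani's two conditions directly. His theorem, together with his description of the spectral measures concerned, is Theorem \ref{t:main} below. The convexity of $\phi$ turns out to be unnecessary.

The left inequality in \eqref{main} is of a classical kind (compare \cite{Kac,KK}). The right one adapts to the entrance boundary a familiar way of bounding a heat kernel from below, by an exit time estimate and the Schwarz inequality; see for instance \cite{CG} and \cite[Section 6]{AK}. The qualitative framework, namely convergence of Green functions followed by compactness and uniqueness, is that of \cite{Ka,K}, and is proved here in full. From the theory of strings we quote only the eigenfunction expansion and the older Theorems \ref{t:krein} and \ref{t:unique}, all of which are quoted in \cite{K} as well.

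\section{Preliminaries}

For $m\in\mathcal E$ put $l=\sup\{x;\ m(x)<\infty\}$ and regard $dm$ as a measure on $(-\infty,l)$. We call $m$ trivial if this measure is zero. For $x<l$ we have $M(x)=\int(x-y)_{+}\,dm(y)<\infty$. Define
\[
\psi_0=1,\qquad \psi_{k+1}(x)=\int(x-y)_{+}\psi_k(y)\,dm(y),\qquad
\varphi_\lambda(x)=\sum_{k\ge0}(-\lambda)^{k}\psi_k(x).
\]
Thus $\varphi_\lambda$ solves $d\varphi^{+}=-\lambda\varphi\,dm$ with $\varphi(-\infty)=1$ and $\varphi^{+}(-\infty)=0$, where $^{+}$ denotes the right derivative.

\begin{lemma}\label{l:phi}
On $(-\infty,l)$ we have $\psi_k\le M^{k}/k!$ and $|\varphi_\lambda|\le e^{|\lambda|M}$. If $\lambda$ is real and $\lambda M(x)\le1$, then $\varphi_\lambda(x)\ge1-\lambda M(x)$.
\end{lemma}

\begin{proof}
Each $\psi_k$ is non-negative and non-decreasing, so
\[
\psi_{k+1}(x)=\int_{-\infty}^{x}dy\int_{(-\infty,y]}\psi_k\,dm\le\int_{-\infty}^{x}\psi_k\,dM .
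\]
This gives the first two bounds by induction. It also gives $\psi_{k+1}\le M\psi_k$, so for $0\le\lambda M(x)\le1$ the series is alternating with terms of non-increasing size. For $\lambda\le0$ its terms are non-negative. As $\psi_1=M$, the last bound follows in both cases.
\end{proof}

For $\lambda<0$ let $G_\lambda$ be the operator on $L^{2}(dm)$ with the positive kernel
\begin{equation}\label{green}
g_\lambda(x,y)=\varphi_\lambda(x)\varphi_\lambda(y)\int_{x\vee y}^{l}\varphi_\lambda(z)^{-2}dz .
\end{equation}
This is the Green function: $v=g_\lambda(x,\cdot)$ satisfies $dv^{+}=-\lambda v\,dm-\delta_x$. For $f\in L^{2}(dm)$ vanishing near $l$ set $\widehat f(\xi)=\int f\varphi_\xi\,dm$. The eigenfunction expansion (see \cite{KK,K1}) states that there is a unique locally finite measure $\sigma$ on $[0,\infty)$ such that $f\mapsto\widehat f$ extends to a unitary map of $L^{2}(dm)$ onto $L^{2}(d\sigma)$ and
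\begin{equation}\label{diag}
\widehat{G_\lambda f}(\xi)=\frac{\widehat f(\xi)}{\xi-\lambda}\qquad(\lambda<0).
\end{equation}
This $\sigma$ is the spectral measure of $m$. It is unchanged when $m$ is translated, and it is zero exactly when $m$ is trivial.

\begin{theorem}[Krein \cite{Kr}; see \cite{KK}]\label{t:krein}
Every finite measure on $[0,\infty)$ is the spectral measure of a string in $\mathcal E$.
\end{theorem}

\begin{theorem}[Kotani \cite{K1,K2}]\label{t:unique}
A string in $\mathcal E$ is determined by its spectral measure up to translation.
\end{theorem}

We shall use $t=M(x)$ as a coordinate. For $t>0$ set
\[
a(t)=\sup\{x;\ M(x)\le t\}\in\mathbf R,\qquad q(t)=\frac1{m(a(t))} .
\]
For $t<M(l)$ the function $a$ is the inverse of $M$, and $0<q(t)<\infty$. For $t\ge M(l)$ we have $a(t)=l$ and $q(t)=0$. Since $M$ is convex, $a$ is concave, and $q$ is its right derivative. Moreover $M(a(t))\le t$ and
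\begin{equation}\label{inv}
M(x)<t\ \text{ for }x<a(t),\qquad M(x)>t\ \text{ for }x>a(t).
\end{equation}
Fix $c>0$ and call $m$ \emph{normalized} if $a(c)=0$. Every string has exactly one normalized translate. The class $\mathcal E^{(c)}$ of \cite{K}, defined by $M(0)=c$, consists of the normalized strings with $M(l)\ge c$.

\begin{lemma}\label{l:upper}
$\sigma(1/(2t))\le4q(t)$ for every $t>0$.
\end{lemma}

\begin{proof}
Let $t<M(l)$, $x=a(t)$ and $f=1_{(-\infty,x]}$. By Lemma \ref{l:phi}, $\widehat f\ge m(x)/2$ on $[0,1/(2t)]$. Hence $m(x)=\|f\|^{2}\ge\sigma(1/(2t))\,m(x)^{2}/4$, which is the claim.

Let $t\ge M(l)$. For $\lambda<0$ the function $\varphi_\lambda$ is non-decreasing, so $g_\lambda(x,y)^{2}\le(l-x)(l-y)$. The Hilbert--Schmidt norm of $G_\lambda$ is therefore at most $M(l)\le t$. By \eqref{diag}, $\sigma$ has no mass in $[0,1/t)$.
\end{proof}

Objects belonging to a string $m_n$ will carry the index $n$. Following \cite{K}, we say that $m_n\to m$ in $\mathcal E$ if
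\begin{itemize}
\item[(A)] $m_n(x)\to m(x)$ at each continuity point of $m:\mathbf R\to[0,\infty]$,
\item[(B)] $\sup_nM_n(x)\to0$ as $x\to-\infty$.
\end{itemize}
Condition (B) means that $\inf_na_n(t)>-\infty$ for each $t>0$. For locally finite measures on $[0,\infty)$ we use vague convergence, that is,
\begin{itemize}
\item[(A$'$)] $\sigma_n(\xi)\to\sigma(\xi)$ whenever $\sigma(\{\xi\})=0$.
\end{itemize}

\begin{theorem}\label{t:direct}
If $m_n\to m$ in $\mathcal E$, then $a_n(t)\to a(t)$ for every $t>0$, and {\rm(A$'$)} holds.
\end{theorem}

\begin{proof}
Bounded convergence and (B) give $M_n(x)\to M(x)$ for $x<l$, and Fatou's lemma gives $M_n(x)\to\infty$ for $x>l$. So $a_n(t)\to a(t)$ by \eqref{inv}. If $m$ is trivial, then $a$ is constant, and Lemma \ref{l:upper} and concavity yield
\[
\sigma_n(1/(2t))\le4q_n(t)\le8t^{-1}\bigl(a_n(t)-a_n(t/2)\bigr)\to0 .
\]

Let $m$ be non-trivial. For $x<l$ the measures $(x-y)_{+}dm_n(y)$ converge weakly to $(x-y)_{+}dm(y)$, since they converge vaguely and $M_n(x)\to M(x)$. Hence, if $\psi_k^{(n)}\to\psi_k$ uniformly on each $(-\infty,x]$ with $x<l$, then $\psi_{k+1}^{(n)}\to\psi_{k+1}$ pointwise. This convergence is again uniform on those half lines, because the functions are non-negative and non-decreasing, and the limit is continuous and vanishes at $-\infty$. By induction and Lemma \ref{l:phi}, $\varphi_\lambda^{(n)}(x)\to\varphi_\lambda(x)$ locally uniformly in $x<l$ and $\lambda$.

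Fix $\lambda<0$ and extend $(\varphi_\lambda^{(n)})^{-2}$ by $0$ on $[l_n,\infty)$. This function is at most $(1+|\lambda|M_n)^{-2}$, so it tends to $0$ on $(l,\infty)$. Also $M_n(y)\ge m_n(b)(y-b)_{+}$, where we take for $b$ a continuity point with $m(b)>0$. Thus dominated convergence applies in \eqref{green}, and $g_\lambda^{(n)}\to g_\lambda$ locally uniformly on $(-\infty,l)^{2}$.

Given $N>0$, choose $z<l$ with $0<M(z)<1/N$, and a continuous $f\ge0$ with compact support in $(-\infty,z)$ and $\int f\,dm>0$. Its transforms $\widehat f_n$ with respect to $m_n$ tend to $\widehat f$ uniformly on $[0,N]$, and $\widehat f>0$ there by Lemma \ref{l:phi}. For every $\lambda<0$,
\[
\int\frac{\widehat f_n(\xi)^{2}}{\xi-\lambda}\,d\sigma_n
=\iint g_\lambda^{(n)}(x,y)f(x)f(y)\,dm_n(x)\,dm_n(y)
\to\int\frac{\widehat f(\xi)^{2}}{\xi-\lambda}\,d\sigma .
\]
The measures $\widehat f_n^{\,2}d\sigma_n$ have bounded masses $\int f^{2}dm_n$, and the functions $(\xi-\lambda)^{-1}$ span a dense subspace of $C_0[0,\infty)$. So these measures converge vaguely to $\widehat f^{\,2}d\sigma$. Dividing by $\widehat f_n^{\,2}$, we get $\sigma_n\to\sigma$ vaguely on $[0,N)$.
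\end{proof}

\section{Scales and estimates by test functions}

We first prove the right half of \eqref{main}. The idea is that $d^{2}M/dm\,dx=1$, so in time $s$ the heat flow lowers the function $(t-M)_{+}$ by at most $s$.

\begin{lemma}\label{l:lower}
$q(t)\le4p(t)$ for every $t>0$.
\end{lemma}

\begin{proof}
We may assume $t<M(l)$. For $0<r\le t$ put $u_r=(r-M)_{+}$. For $\tau>0$ put $R=\tau^{-1}G_{-1/\tau}$. This operator preserves order, and by \eqref{diag} it multiplies transforms by $(1+\tau\xi)^{-1}$. We claim that
\begin{equation}\label{step}
u_r\le Ru_{r+\tau}\qquad(r+\tau\le t).
\end{equation}
Indeed, let $v=g_{-1/\tau}(x,\cdot)$. The function $u_rv^{+}-u_r^{+}v$ vanishes near $l$. It tends to $0$ at $-\infty$, where $u_r$ and $v$ are bounded and their derivatives tend to $0$. Integrating its differential $u_r\,dv^{+}-v\,du_r^{+}$, we get
\[
u_r(x)=\tau^{-1}\int v\,\bigl(u_r\,dm-\tau\,du_r^{+}\bigr).
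\]
Now $u_r^{+}$ equals $-m$ to the left of $a(r)$ and jumps up to $0$ at $a(r)$. Therefore
\[
u_r\,dm-\tau\,du_r^{+}\le\bigl(u_r+\tau1_{\{M<r\}}\bigr)dm\le u_{r+\tau}\,dm,
\]
and \eqref{step} follows.

Let $0<\eta<t/4$ and $h=q(\eta)1_{(-\infty,a(\eta)]}$. Then $\int h\,dm=1$, and $|\widehat h(\xi)|\le e^{\eta\xi}$ by Lemma \ref{l:phi}. Take $s=t/2+\eta$ and $\tau=s/n$. Applying \eqref{step} $n$ times gives $u_{t-s}\le R^{n}u_t$, whence
\[
\frac t2-2\eta\le\int u_{t-s}\,h\,dm\le\int(R^{n}u_t)\,h\,dm
=\int\Bigl(1+\frac{s\xi}n\Bigr)^{-n}\widehat u_t\,\widehat h\,d\sigma .
\]
Since $\widehat u_t\widehat h$ is integrable, we may let $n\to\infty$. The Schwarz inequality and $\|u_t\|^{2}\le t^{2}/q(t)$ then give
\[
\frac t2-2\eta\le\int e^{-t\xi/2}\,|\widehat u_t|\,d\sigma\le t\sqrt{p(t)/q(t)} .
\]
Let $\eta\downarrow0$.
\end{proof}

From now on $\phi$ is a continuous non-decreasing function on $[0,\infty)$ such that, for some constant $D$,
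\begin{equation}\label{scale}
\phi(0)=0,\qquad 0<\phi(2t)\le D\phi(t)\quad(t>0).
\end{equation}
Every scale function of \cite{K} is of this kind. Such a function is convex and strictly increasing, vanishes at $0$, is affine on $[1,\infty)$, and has $\phi(2t)/\phi(t)$ bounded near $0$ by condition (S.2) there. Set
\[
\Phi(t)=\int_0^{t}\phi(s)\,ds,\qquad\widetilde\phi(\xi)=\int_0^{\infty}e^{-t\xi}\phi(t)\,dt .
\]
The three tails to be compared are
\[
I(\epsilon)=\int_{-\infty}^{a(\epsilon)}\phi(M(x))\,dx,\qquad
P(\epsilon)=\int_0^{\epsilon}p\,\phi\,dt,\qquad
T(N)=\int_{[N,\infty)}\widetilde\phi\,d\sigma .
\]
For any locally finite measure $\sigma$ on $[0,\infty)$, the monotonicity of $p$ and Fubini's theorem give
\begin{equation}\label{PT}
\Phi(\epsilon)p(\epsilon)\le P(\epsilon)\le\Phi(\epsilon)\sigma(N)+T(N)\qquad(\epsilon,N>0).
\end{equation}

\begin{lemma}\label{l:tails}
There is a constant $K$, depending only on $D$, such that for all $m\in\mathcal E$ and $\epsilon>0$
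\[
I(\epsilon)\le4P(\epsilon),\qquad T(1/(2\epsilon))\le4K\,I(\epsilon).
\]
\end{lemma}

\begin{proof}
The substitution $x=a(t)$ gives $I(\epsilon)=\int_0^{\epsilon}q\,\phi\,dt$, so the first inequality follows from Lemma \ref{l:lower}. By \eqref{scale} we have $\Phi(2t)\le2^{k}\Phi(t)$ with $2^{k}=2D$, hence $\Phi(rt)\le2^{k}(1+r)^{k}\Phi(t)$ for all $r>0$. Thus
\[
\widetilde\phi(\xi)=\int_0^{\infty}e^{-u}\Phi(u/\xi)\,du\le K\,\Phi(1/(2\xi)),\qquad
K=2^{k}\int_0^{\infty}e^{-u}(1+2u)^{k}du .
\]
Fubini's theorem and Lemma \ref{l:upper} now give
\[
T(1/(2\epsilon))\le K\int_0^{\epsilon}\sigma(1/(2t))\,\phi(t)\,dt\le4K\,I(\epsilon).\qedhere
\]
\end{proof}

\section{Continuity from spectral measures to strings}

Lemma \ref{l:lower} supplies the compactness needed to reverse Theorem \ref{t:direct}. The next two statements correspond to \cite[Theorem 3 and Corollary 1]{K}.

\begin{theorem}\label{t:inverse}
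Let $m_n\in\mathcal E$ be normalized, with $\sup_np_n(t)<\infty$ for every $t>0$. Suppose that {\rm(A$'$)} holds for a locally finite measure $\sigma$. Then $\sigma$ is the spectral measure of a unique normalized $m\in\mathcal E$, and $m_n\to m$ in $\mathcal E$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:lower}, for $0<t<c$,
\[
-a_n(t)=\int_t^{c}q_n(s)\,ds\le4c\,p_n(t),\qquad
\frac1{m_n(0)}=q_n(c)\le4p_n(c).
\]
So (B) holds and $\inf_nm_n(0)>0$. By Helly's theorem, every subsequence has a further subsequence satisfying (A) with some non-decreasing right continuous $m:\mathbf R\to[0,\infty]$. This $m$ is not identically zero, and $M(0)\le c$ by Fatou's lemma, so $m\in\mathcal E$. By Theorem \ref{t:direct} it is normalized and has spectral measure $\sigma$. Theorem \ref{t:unique} allows only one such string, so the whole sequence converges to it.
\end{proof}

\begin{corollary}\label{c:exist}
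A measure $\sigma$ on $[0,\infty)$ with $p(t)<\infty$ for all $t>0$ is the spectral measure of a string in $\mathcal E$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:krein}, the restriction of $\sigma$ to $[0,n]$ belongs to a normalized string $m_n$. Since $p_n\le p$, Theorem \ref{t:inverse} applies.
\end{proof}

\section{Continuity between $\mathcal E_\phi$ and $\mathcal S_\phi$}

Let $\mathcal E_\phi$ be the set of $m\in\mathcal E$ with $\int_{-\infty}^{x}\phi(M(y))\,dy<\infty$ for some, and hence all, $x<l$. Let $\mathcal S_\phi$ be the set of locally finite measures on $[0,\infty)$ with $T(1)<\infty$. As in \cite{K}, convergence in $\mathcal E_\phi$ means (A) together with
\begin{itemize}
\item[(C)] $\displaystyle\lim_{x\to-\infty}\sup_n\int_{-\infty}^{x}\phi(M_n(y))\,dy=0$,
\end{itemize}
and convergence in $\mathcal S_\phi$ means (A$'$) together with
\begin{itemize}
\item[(C$'$)] $\displaystyle\lim_{N\to\infty}\sup_n\int_{[N,\infty)}\widetilde\phi\,d\sigma_n=0$.
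\end{itemize}

\begin{theorem}\label{t:main}
Let $\phi$ satisfy \eqref{scale}.

$(1)$ A string $m\in\mathcal E$ lies in $\mathcal E_\phi$ if and only if $\sigma\in\mathcal S_\phi$. The map $m\mapsto\sigma$ is a bijection from the normalized strings of $\mathcal E_\phi$ onto $\mathcal S_\phi$.

$(2)$ For normalized $m_n,m\in\mathcal E_\phi$, and in particular for $m_n,m\in\mathcal E_\phi\cap\mathcal E^{(c)}$,
\[
m_n\to m\ \text{ in }\mathcal E_\phi\quad\Longleftrightarrow\quad\sigma_n\to\sigma\ \text{ in }\mathcal S_\phi .
\]
\end{theorem}

\begin{proof}
(1) A string lies in $\mathcal E_\phi$ exactly when $I(1/2)<\infty$. By Lemma \ref{l:tails} and \eqref{PT} this is equivalent to $T(1)<\infty$. Any $\sigma\in\mathcal S_\phi$ has $p$ finite on $(0,\infty)$ by \eqref{PT}, so the map is onto by Corollary \ref{c:exist}. It is one-to-one by Theorem \ref{t:unique}.

(2) Assume (A) and (C). For $x<0$ we have $\phi(M_n(x-1))\le\int_{-\infty}^{x}\phi(M_n)\,dy$, so (B) holds, and Theorem \ref{t:direct} gives (A$'$). For $\epsilon\le c$ we have $a_n(\epsilon)\le0$, hence
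\[
I_n(\epsilon)\le\int_{-\infty}^{x}\phi(M_n(y))\,dy+|x|\,\phi(\epsilon).
\]
Letting $\epsilon\downarrow0$ and then $x\to-\infty$ shows that $\sup_nI_n(\epsilon)\to0$. Lemma \ref{l:tails} gives (C$'$).

Conversely, assume (A$'$) and (C$'$). Then $\sup_n\sigma_n(N)<\infty$ for each $N$. Letting $\epsilon\downarrow0$ and then $N\to\infty$ in the right half of \eqref{PT}, we obtain
\begin{equation}\label{Cpp}
\lim_{\epsilon\downarrow0}\sup_nP_n(\epsilon)=0 .
\end{equation}
By the left half, $\sup_np_n(t)<\infty$ for all small $t>0$, hence for all $t>0$. Theorem \ref{t:inverse} gives (A) and (B). By (B) the number $x_\epsilon=\inf_na_n(\epsilon)$ is finite, and Lemma \ref{l:tails} shows that
\[
\int_{-\infty}^{x_\epsilon}\phi(M_n(y))\,dy\le I_n(\epsilon)\le4P_n(\epsilon)
\]
for every $n$. So (C) follows from \eqref{Cpp}.
\end{proof}

\begin{remark}
Convergence in $\mathcal S_\phi$ is also expressed in \cite{K} by \eqref{Cpp} together with $p_n(t)\to p(t)$ for all $t>0$. The two forms agree. We have seen that (A$'$) and (C$'$) imply \eqref{Cpp}, and \eqref{Cpp} implies (C$'$) by Lemma \ref{l:tails}. Under \eqref{Cpp} each sequence $p_n(t)$ is bounded, and then (A$'$) is equivalent to $p_n\to p$ by the continuity theorem for Laplace transforms \cite[XIII.1, Theorem 2a]{F}.
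\end{remark}

\begin{remark}
For strings that are not normalized, Theorem \ref{t:main} applies to the translates $m_n(\cdot+a_n(c))$. If $\sigma_n\to\sigma\ne0$ in $\mathcal S_\phi$, choose $c<M(l)$. After normalization $M_n\to M$ on $(-\infty,l)$, so $M_n(l_n)>c$ for large $n$, and these translates lie in $\mathcal E^{(c)}$. This is the form of the result given in \cite[Theorem 5]{K}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} S. Andres and N. Kajino, \emph{Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions}, arXiv:1407.3240.

\bibitem{CG} T. Coulhon and A. Grigor'yan, \emph{On-diagonal lower bounds for heat kernels and Markov chains}, Duke Math. J. \textbf{89} (1997), 133--199.

\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{Kac} I. S. Kac, \emph{Integral characteristics of the growth of spectral functions for generalized second order boundary problems with boundary conditions at a regular end}, Math. USSR-Izv. \textbf{5} (1971), 161--191.

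\bibitem{KK} I. S. Kac and M. G. Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) \textbf{103} (1974), 19--102.

\bibitem{Ka} Y. Kasahara, \emph{Spectral theory of generalized second order differential operators and its applications to Markov processes}, Japan. J. Math. \textbf{1} (1975), 67--84.

\bibitem{K1} S. Kotani, \emph{On a generalized Sturm--Liouville operator with a singular boundary}, J. Math. Kyoto Univ. \textbf{15} (1975), 423--454.

\bibitem{K2} S. Kotani, \emph{A remark to the ordering theorem of L. de Branges}, J. Math. Kyoto Univ. \textbf{16} (1976), 665--674.

\bibitem{K3} S. Kotani, \emph{Krein's strings with singular left boundary}, Rep. Math. Phys. \textbf{59} (2007), 305--316.

\bibitem{K} S. Kotani, \emph{Krein's strings whose spectral functions are of polynomial growth}, Kyoto J. Math. \textbf{53} (2013), 787--814. Statement numbers refer to arXiv:1304.6786.

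\bibitem{Kr} M. G. Krein, \emph{On a generalization of investigations of Stieltjes}, Dokl. Akad. Nauk SSSR \textbf{87} (1952), 881--884.

\end{thebibliography}
\end{document}
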